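\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\seq}{\subseteq}
\newcommand{\fits}{\preccurlyeq}
\renewcommand{\phi}{\varphi}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\title[Sharp thresholds for progressions in sumsets]
  {Sharp thresholds for arithmetic progressions \\ in iterated sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
Answering a question of Szemer\'edi and Vu, we locate, asymptotically and in
every dimension, the thresholds at which longer arithmetic progressions appear
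in a sumset, and we find the length of these progressions between the
thresholds. If $S$ is the sum of $k$ sets of size $n$ in an abelian group, and
$L$ is the length of the longest progression in $S$, then
$L^d+|S|/k\ge(1-o(1))k^dn$ for each fixed integer $d\ge1$ as $k,n\to\infty$.
This is best possible, and it remains true for sums of $k=o(n)$ distinct
elements of one set.

We also prove a form of the Szemer\'edi--Vu theorem with constants independent
of the dimension. As a consequence, for fixed $\beta\in(0,1)$ and every
$k\le\exp(\sqrt{\log l})$, the $k$-fold sumset of any $l^{1-\beta}$ integers
from $[1,l]$ contains a progression of length $c(\beta)k^{1/\beta}$, and this
order of magnitude is optimal.
\end{abstract}

\maketitle

\section{Background and summary of results}

For a subset $A$ of an abelian group, $kA$ stands for the set of all sums of
$k$ elements of $A$, and $k^\wedge A$ for the set of all sums of $k$ distinct
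elements. Given a finite non-empty set $S$, let $L(S)$ be the supremum of those
$L$ for which $S$ contains a progression $x,x+v,\dots,x+Lv$ with $v\ne0$. Thus
$L(S)=\infty$ if $S$ contains a coset of a non-zero finite subgroup, and
otherwise all progressions in $S$ have distinct terms. Our subject is the
function
  $$ f(n,k,l):=\min\{L(kA)\colon A\seq[1,l]\cap\Z,\ |A|=n\}
       \qquad (l\ge n\ge2), $$
along with its analogues for distinct summands and for restricted sums.

S\'ark\"ozy \cite{sa} discovered that $f(n,k,l)$ has order $kn$ once $kn$
exceeds a large multiple of $l$. In this range the problem was solved precisely
by Lev.

\begin{theorem}[Lev \cite{l1,l2}]\label{t:lev}
Let $l\ge n\ge3$. If $k\ge2\lfloor(l-2)/(n-2)\rfloor+2$, then
$f(n,k,l)=k(n-1)$. Furthermore, if $k\ge2\lceil(l-1)/(n-2)\rceil$ and
$A_1,\dots,A_k\seq[0,l]$ are integer sets of size at least $n$, none lying in a
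progression with difference greater than $1$, then $A_1+\dots+A_k$ contains
$k(n-1)+1$ consecutive integers.
\end{theorem}

Szemer\'edi and Vu showed that this is only the first of infinitely many
ranges.

\begin{theorem}[Szemer\'edi--Vu \cite{sv}]\label{t:sv}
For every integer $d\ge1$ there are $C(d),c(d)>0$ such that $k^dn\ge C(d)l$
implies $f(n,k,l)\ge c(d)kn^{1/d}$.
\end{theorem}

They proved corresponding results for $A_1+\dots+A_k$ and, with considerably
more effort, for $k^\wedge A$. They also gave a construction showing that the
order of magnitude of $f$ drops from $kn^{1/d}$ to $kn^{1/(d+1)}$ when $l$
passes $(2d+o(1))k^dn$ for $d=1$ with $2d$ replaced by $4$, and in general
when $l$ passes $(2d+2+o(1))k^dn$.

Two things remained unknown. The first is where the jumps occur and how large
$f$ is between them: in \cite[Section~3]{sv} it is asked what the exact values
of $C(d)$ and $c(d)$ are, Theorem~\ref{t:lev} being the model result for $d=1$.
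The second is what happens when $k$ is much smaller than any power of $l/n$, so
that $d$ is large. Tao and Vu \cite{tv} made Theorem~\ref{t:sv} explicit and
extended it to all abelian groups, but their constants are triply exponential
in $d$. For very few summands there are the elementary bounds of Croot, Ruzsa,
and Schoen \cite{crs}; for instance, $f(n,2,l)\gg\log l/\log(2l/n)$.

We address both problems. Throughout, $C$ and $c$ denote positive absolute
constants, which may differ from one statement to another. Our main result is a
single inequality.

\begin{theorem}\label{t:main}
Let $d\ge1$ be an integer, let $0<\eps\le1/2$, and write
$Q:=(2d/\eps)^{Cd}$. Suppose that $k,n\ge Q$ are integers and that either
\begin{itemize}
\item[(I)] $S=A_1+\dots+A_k$, where $A_1,\dots,A_k$ are finite subsets of an
  abelian group, each of size at least $n$; or
\item[(II)] $S=k^\wedge A$, where $A$ is a finite subset of an abelian group
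  and $|A|\ge n\ge Qk$.
\end{itemize}
Then
  $$ L(S)^d+\frac{|S|}k\ge(1-\eps)k^dn. $$
\end{theorem}

No coprimality is assumed here; compare the problem raised in the last section
of \cite{l2}. The following sets, a more tightly packed version of the boxes
used in \cite{sv}, show that neither term on the left can be given a smaller
coefficient.

\begin{lemma}\label{l:digits}
Let $d,k,m,w$ be positive integers with $w\le m+1$, and let $p>km+1$ be a
prime. If $2\le n\le w(m+1)^d$ and $l\ge(w-1)p^d+(m+1)p^{d-1}$, then
$f(n,k,l)\le km$.
\end{lemma}

\begin{proof}
Let $A$ consist of the numbers $x_0+x_1p+\dots+x_dp^d$ with
$0\le x_0,\dots,x_{d-1}\le m$ and $0\le x_d<w$. Then $|A|=w(m+1)^d$ and
$A\seq[0,l-1]$, and all base-$p$ digits of the elements of $kA$ are at most
$km$. If $p^i$ exactly divides the difference of a progression of non-negative
integers, then any $km+2\le p$ consecutive terms have distinct digits in
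position $i$. Hence $L(kA)\le km$.
\end{proof}

\begin{corollary}\label{c:asymp}
Let $d\ge1$, $0<\eps\le1/2$, and $k,n\ge(2d/\eps)^{Cd}$. For $l\ge n$, write
$\tau:=l/(k^dn)$.
\begin{itemize}
\item[(i)] If $\tau\le1-\eps$, then
  $f(n,k,l)\ge(1-\tau-\eps)^{1/d}\,kn^{1/d}$.
\item[(ii)] If $\tau\ge(1+\eps)\big(1-\frac1w+\frac1{kw}\big)$ for a positive
  integer $w\le1/\eps$, then $f(n,k,l)\le w^{-1/d}\,kn^{1/d}$.
\end{itemize}
\end{corollary}

\begin{proof}
Assertion (i) follows from Theorem~\ref{t:main}, as $|kA|\le kl$. For (ii), let
$y:=(n/w)^{1/d}\ge(2d/\eps)^{C-1}$ and $m:=\lceil y\rceil-1$. For large $x$
there is a prime in $[x-x^{0.525},x]$, see \cite{bhp}, so we can find a prime
$p$ with $km+1<p\le(1+\frac\eps{4d})ky$. Also,
$w\le m+1\le(1+\frac\eps{4d})y$. Therefore
  $$ (w-1)p^d+(m+1)p^{d-1}\le(1+\eps)(w-1+1/k)k^dy^d\le l, $$
and Lemma~\ref{l:digits} applies.
\end{proof}

In particular, for fixed $d$ and $\eps$, and $k,n\to\infty$, we have
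\begin{equation}\label{e:asymp}
  f(n,k,l)=(1+o(1))\,kn^{1/d}\quad\text{whenever}\quad
     (1+\eps)k^{d-1}n\le l=o(k^dn).
\end{equation}
Moreover, $f$ has order $kn^{1/d}$ all the way up to $l=(1-\eps)k^dn$, while
$f\le kn^{1/(d+1)}$ for $l\ge(1+\eps)k^dn$. So every threshold is sharp, and
the $d$th one is located at $l=k^dn$. This answers the question of Szemer\'edi
and Vu for large $k$ and $n$. Every $C(d)>1$ is admissible, and no $C(d)<1$ is.
One can take $c(d)=(1-1/C(d))^{1/d}-o(1)$, and this is optimal for
$C(d)=2,\frac32,\frac43,\dots$, as well as in the limit $C(d)\to\infty$.

The dimension need not be fixed here. If $k$ and $n$ exceed
$\exp(C\sqrt{\log l\,\log\log l})$, then Corollary~\ref{c:asymp} applies with
$\eps=1/\log l$ and with $d$ the least integer satisfying $k^dn>l$. For smaller
$k$ we give up the sharp constant, and obtain in return a theorem with no loss
depending on $d$ alone.

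\begin{theorem}\label{t:uniform}
Let $d,k\ge1$ be integers, let $\kappa\ge2$ be real, and let $A$ be a subset of
an abelian group with $|A|=n\ge2$. If
  $$ k\ge C\kappa\Big(1+\frac{\log n}{d\log\kappa}\Big)
       \quad\text{and}\quad |kA|<\kappa^{d+1}n, $$
then $L(kA)\ge ckn^{1/d}$.
\end{theorem}

For polynomially sparse sets this describes $f$ for all $k$ at once, up to
constant factors in $f$ and in $k$.

\begin{corollary}\label{c:allk}
Let $0<\eta<1$ and $2\le n\le l^{1-\eta}$. For $x>1$, denote by $d(x)$ the
least positive integer $d$ with $x^dn>l$. If $k\ge C/\eta^2$, then
  $$ ckn^{1/d(c\eta^2k)}\le f(n,k,l)\le kn^{1/d(8k)}. $$
Furthermore, writing $n=l^{1-\beta}$, we have
  $$ f(n,k,l)\asymp_\eta k^{1/\beta}\quad\text{for all}\quad
       1\le k\le\exp(\sqrt{\log l}). $$
\end{corollary}

\begin{proof}
Let $C_0\ge1$ be the constant $C$ of Theorem~\ref{t:uniform}, and put
$\kappa:=\eta k/C_0$, $x:=\kappa^2/k$, and $d:=d(x)$. Then $2\le x\le\kappa$,
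so $\kappa^d>l^\eta$ and $1+\log n/(d\log\kappa)\le1/\eta$. For an $n$-element
set $A\seq[1,l]$ we have $|kA|\le kl<kx^dn\le\kappa^{d+1}n$. This gives the
lower bound.

For the upper bound, which holds for all $k\ge1$, take $d:=d(8k)$,
$m:=\lceil n^{1/d}\rceil-1$, and a prime $p$ with $km+1<p\le4km$. Then
\begin{equation}\label{e:bertrand}
  (m+1)p^{d-1}\le(8k)^{d-1}n,
\end{equation}
trivially for $d=1$, and in view of $m^d<n$ for $d\ge2$. The right-hand side is
at most $l$, and we use Lemma~\ref{l:digits} with $w=1$.

Finally,
  $$ \frac{\log n}{d(x)}=\frac{1-\beta}\beta\log x
        +O\Big(\frac{\log^2x}{\beta^2\log l}\Big), $$
which yields the last assertion. (For $k<C/\eta^2$ use $f\ge k$.)
\end{proof}

It is remarked in \cite{l2} that no exact values of $f$ were known beyond those
of Theorem~\ref{t:lev}. Our method provides them in every dimension.

\begin{theorem}\label{t:exact}
Let $d,m\ge1$ be integers and $n=(m+1)^d$. If $k\ge(2dm)^{Cd}$ and
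$(8k)^{d-1}n\le l\le k^{d-1/2}n$, then $f(n,k,l)=km$.
\end{theorem}

Theorems~\ref{t:main} and~\ref{t:exact} are proved in Section~\ref{s:main}, and
Theorem~\ref{t:uniform} in Section~\ref{s:uniform}.

\section{Proofs of Theorems~\ref{t:main} and~\ref{t:exact}}\label{s:main}

We write $X\fits Y$ if $X$ is contained in a translate of $Y$. For a convex set
$M$ and real $t>0$, the symbol $tM$ denotes the dilate, which agrees with the
sumset when $t$ is an integer. Besides classical facts from convexity and the
geometry of numbers, we need just one result, quoted here in a weakened form.

\begin{theorem}[Sanders {\cite[Theorem~1.1]{san}}]\label{t:sanders}
Let $X$ be a finite non-empty subset of an abelian group with
$|X+X|\le2^b|X|$, where $b\ge1$. Then $2X-2X$ contains a set $H+\Gamma$ of size
at least $2^{-Cb^7}|X|$, where $H$ is a finite subgroup and
$\Gamma=\{z_1g_1+\dots+z_rg_r\colon z_i\in\Z,\ |z_i|\le N_i\}$, with
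$r\le Cb^7$ and positive integers $N_i$.
\end{theorem}

The plan is to spend a small proportion of the summands on a set which absorbs
rounding errors. The remaining summands can then be replaced by their convex
hull in a lattice of small dimension, with almost no loss. After that,
Theorem~\ref{t:main} becomes a statement about one convex body: the term
$|S|/k$ accounts for its volume, and the term $L(S)^d$ for its largest section.

Passing to a lattice and reducing the rank are familiar from Bilu \cite{bi} and
from \cite{sv,tv}. The covering argument below is Chang's \cite{ch}. Rounding
from a convex hull with the help of a progression is used for subset sums by
Conlon, Fox, and Pham \cite{cfp}.

\begin{proposition}\label{p:model}
There is an absolute constant $C_1$ with the following property. Let
$0<\delta\le1/10$ and $k,n\ge2$. In an abelian group $G$, let either
\emph{(I)} $S=A_1+\dots+A_k$ with $|A_i|=n$, or \emph{(II)} $S=k^\wedge A$ with
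$|A|=n\ge4k/\delta$. Let $b\ge3$ be an integer with $2^b\ge8k|S|/n$, and put
$\theta:=\delta/(C_1b^{23})$. Suppose that $L(S)<\infty$ and $\theta k\ge2$.

Then there exist integers $D\ge1$ and $k'\in[(1-\delta)k,k]$, a homomorphism
$\phi\colon\Z^D\to G$, a convex body $M\seq\R^D$, and sets
$E_1,\dots,E_{k'}\seq\Z^D$ such that
\begin{itemize}
\item[(i)] $(\theta k)^D\le2|S|/n$;
\item[(ii)] $\phi((M+x)\cap\Z^D)\fits S$ for every $x\in\R^D$;
\item[(iii)] $\theta(M-M)$ contains no non-zero vector of $\ker\phi$;
\item[(iv)] $(\theta k)^{-1}(M-M)$ contains $D$ linearly independent vectors of
  $\Z^D$;
\item[(v)] $E_1+\dots+E_{k'}\fits(1+\delta)M$, where $|E_i|=n$ in case
  \emph{(I)}, and $|E_i|\ge(1-\delta)n-(9D/\delta)^Dk$ in case \emph{(II)}.
\end{itemize}
If $S=kA$, then moreover $k'E\seq M$ for a set $E\seq\Z^D$ which $\phi$ maps
bijectively onto a translate of $A$.
\end{proposition}

\begin{proof}
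\emph{Step 1: the absorbing set.} Let $J:=\lfloor\delta k/(8b^2)\rfloor$. Since
$\theta k\ge2$, we have $J\ge\delta k/(16b^2)\ge C_1b^{21}/8$. Put $n_0:=n$ in
case (I) and $n_0:=\lfloor n/k\rfloor$ in case (II), so that
$|S|\le2^{b-2}n_0$.

By a \emph{selection} we mean a list of at most $k$ sets, $b$ of them of size
$n_0$ and the rest of size $2$, which are subsets of sets $A_i$ with distinct
indices in case (I), and disjoint subsets of $A$ in case (II). In the latter
case a selection uses at most $bn/k+2k\le\delta n$ elements. In both cases,
therefore, the sumset of any members of a selection is $\fits S$. A pair is
\emph{available} if appending it produces a selection.

Start with a selection consisting of $b$ sets $Y_1,\dots,Y_b$. For
$t=1,\dots,b$ in turn, proceed as follows: as long as there is an available
pair $\{a,a'\}$ with $|Y_t+\{a,a'\}|>(1+\frac1{8J})|Y_t|$, append it to the
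selection and let $Y_t$ denote the enlarged set $Y_t+\{a,a'\}$. The size of
$Y_t$ at least doubles in $8J$ steps and cannot exceed $|S|$, so each $t$ takes
at most $8J(b-2)$ steps. Thus the selection never has more than
$8Jb^2\le\delta k$ members. Let $k-k'$ be their final number.

In case (I), let $S'$ be the sum of the $k'$ unused sets $A_i$, and let $X$ be
the union of their difference sets $A_i-A_i$. In case (II), let $A'$ be the set
of unused elements, $S':={k'}^\wedge A'$, and $X:=A'-A'$. In both cases
$0\in X=-X$ and $|X|\ge\max\{n/2,2\}$. By the stopping rule,
$|Y_t\triangle(Y_t+x)|\le|Y_t|/(4J)$ for $x\in X$, whence
$|Y_t\triangle(Y_t+x)|\le|Y_t|/4$ for $x\in JX$.

Let $g_t$ be the convolution of the uniform probability measures on
$Y_1,\dots,Y_t$. As $\|g_1\|_\infty\le1/n_0$ and $\|g_b\|_\infty\ge1/|S|$,
there is $t\ge2$ with $\|g_t\|_\infty\ge\frac12\|g_{t-1}\|_\infty$. If $g_t$
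attains its maximum at $y$, then for all $x\in JX$ we have
  $$ |g_t(y+x)-g_t(y)|\le\tfrac14\|g_{t-1}\|_\infty\le\tfrac12g_t(y). $$
Hence $y+JX\seq Y_1+\dots+Y_t$, and consequently
\begin{equation}\label{e:absorb}
  JX+S'\fits S.
\end{equation}
In particular, $|JX|\le|S|\le2^b|X|$, and $JX$ contains no non-zero subgroup.

\emph{Step 2: covering $X$.} By Theorem~\ref{t:sanders}, in which $H$ must now
be trivial, $4X$ contains a progression $\Gamma$ of rank $r=O(b^7)$ with
$|S|\le2^{O(b^7)}|\Gamma|$. Choose $x_1,x_2,\ldots\in X$, for as long as
possible, so that $W:=\Gamma+\{0,x_1\}+\dots+\{0,x_q\}$ has size $2^q|\Gamma|$.
Since $W\seq JX$ while $q\le J-4$, the process stops with $q=O(b^7)$, provided
$C_1$ is large. At that point $X\seq W-W$.

Let $R:=r+q$ and $B_0:=\prod_i[-2N_i,2N_i]\times[-1,1]^q$, and let
$\phi_0\colon\Z^R\to G$ send the standard basis to the generators of $\Gamma$
and to $x_1,\dots,x_q$. For a suitable integer $\rho=O(b^7)$ with $\rho\ge R$,
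the implied constant being independent of $C_1$, we have
  $$ X\seq\phi_0(B_0\cap\Z^R)\seq\rho X. $$
Put $h:=\lfloor J/(2\rho^2)\rfloor$. If $C_1$ is large enough, then
\begin{equation}\label{e:h}
  k\ge h\ge6\rho\theta k\ge12\rho.
\end{equation}
As $B_0$ is a box with integer vertices, $\phi_0(2\rho hB_0\cap\Z^R)\seq JX$.

\emph{Step 3: removing short relations.} Measure distances by the norm with
unit ball $B_0$, and let $\Lambda:=\ker\phi_0$. Start with $V=\{0\}$ and, as
long as some $\lambda\in\Lambda\setminus V$ lies within distance $h$ of $V$,
replace $V$ by $V+\R\lambda$. Each step increases the covering radius of
$\Lambda\cap V$ in $V$ by at most $h/2$, so in the end this radius is at most
$\rho h/2$. It follows that $\phi_0(z)\in JX$ for every $z\in\Z^R$ within
distance $h$ of $V$. In particular, the subgroup $\phi_0(V\cap\Z^R)$ lies in
$JX$ and is therefore trivial.

Identify $\R^R/V$ with $\R^D$ so that the image of $\Z^R$ is $\Z^D$. Let $B$ be
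the image of $B_0$, and let $\phi$ be induced by $\phi_0$. Then
$1\le D\le\rho$ and
\begin{equation}\label{e:B}
  X\seq\phi(B\cap\Z^D),\qquad \phi(hB\cap\Z^D)\seq JX,\qquad
  hB\cap\ker\phi=\{0\}.
\end{equation}
Also, $B$ contains $D$ linearly independent lattice vectors, so $\frac D2B$
contains a fundamental domain of $\Z^D$. Hence
$n/2\le|B\cap\Z^D|\le\vol(\frac{D+2}2B)$. Similarly, since $\phi$ is injective
on $\frac h2B\cap\Z^D$, we have
$|S|\ge|\frac h2B\cap\Z^D|\ge\vol(\frac{h-D}2B)$. Now (i) follows from
$(h-D)/(D+2)\ge h/(6\rho)\ge\theta k$.

\emph{Step 4: the body $M$.} Translating the sets, we may assume that each
unused set $A_i$ (or $A'$, in case (II)) contains $0$ and thus lies in $X$.
Lift it to $B\cap\Z^D$ by choosing one preimage of each element. Let $T$ be
formed from the lifts as $S'$ was formed from the sets themselves, so that
$\phi(T)=S'$. We claim that
  $$ \conv T\seq T+2DB. $$
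In case (I) this is the Shapley--Folkman lemma: a point of $\conv T$ is a sum
of points of the convex hulls of the lifts, all but at most $D$ of which can be
taken in the lifts themselves. In case (II) a point of $\conv T$ has the form
$\sum\lambda_aa$, with $a$ running over the lift, $0\le\lambda_a\le1$, and
$\sum\lambda_a=k'$. An extreme such representation has at most $D+1$
non-integer coefficients, and we round them to $0$ or $1$, keeping their sum.

Let $M:=\conv T+\frac h2B$. Given $x\in\R^D$, choose $z\in\Z^D$ with
$x-z\in\frac D2B$. Then $M+x-z\seq T+hB$ by \eqref{e:h}, and (ii) follows from
\eqref{e:B} and \eqref{e:absorb}. The inclusions $hB\seq M-M\seq3kB$ give (iii)
and (iv). In case (I), taking for the $E_i$ the lifts (equal lifts for equal
sets), we obtain (v) and the final assertion.

It remains to prove (v) in case (II). By John's theorem there are affine
coordinates in which $Z:=\frac1{k'}M$ lies between the balls of radii $1$ and
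$D$ about the origin. Take a $\frac\delta{3D}$-net of at most $(9D/\delta)^D$
unit vectors, and let $\Pi$ be the intersection of the supporting half-spaces
of $Z$ with these outer normals. All points of $\Pi$ have Euclidean norm at
most $2D$. Hence the support function of $\Pi$ exceeds that of $Z$ by at most
$\delta$ on the unit sphere, and $\Pi\fits(1+\delta)Z$. The average of any $k'$
distinct points of the lift of $A'$ lies in $Z$, so each of our half-spaces
misses fewer than $k'$ of these points. We take for every $E_i$ the part of the
lift contained in $\Pi$.
\end{proof}

We turn to the geometry of $M$. In the setting of Proposition~\ref{p:model},
write $L:=L(S)$ and $n':=\min_i|E_i|$, and assume that $n'\ge1$. Let
$\mu_1\ge\dots\ge\mu_D$ be the reciprocals of the successive minima of $M-M$
with respect to $\Z^D$. Fix linearly independent $v_1,\dots,v_D\in\Z^D$ with
$\mu_iv_i\in M-M$.

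If $tv\in M-M$, then the segment $[0,t]v$ lies in a translate of $M$.
Therefore (ii) and (iii) show that
\begin{equation}\label{e:chord}
  L\ge\lfloor t\rfloor\quad\text{whenever}\quad
     0\ne v\in\Z^D,\quad tv\in M-M,\quad t\ge1/\theta.
\end{equation}
Together with (iv), this gives
\begin{equation}\label{e:mu}
  \theta k\le\mu_D\le\mu_1\le L+k.
\end{equation}

The next estimate adapts to several summands an inequality of Freyer and Lucas
\cite{fl}.

\begin{lemma}\label{l:volume}
We have
  $$ (1-2\delta)^Dk^Dn'\le\vol(M)\prod_{i=1}^D\Big(1+\frac{Dk}{\mu_i}\Big)
       \le\prod_{i=1}^D(\mu_i+Dk). $$
\end{lemma}

\begin{proof}
The parallelepiped $P:=\sum_i[0,1]v_i$ contains a fundamental domain of $\Z^D$,
so $\vol(\conv E_j+P)\ge n'$ for each $j$. The sum of these $k'$ bodies is
$\fits(1+\delta)(M+kP)$. By the Brunn--Minkowski inequality,
$\vol(M+kP)\ge(1-2\delta)^Dk^Dn'$.

Suppose that a convex body $N$ contains a translate of $[0,\mu]v$, and that its
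orthogonal projection along $v$ has $(D-1)$-dimensional volume $\omega$.
Steiner symmetrization gives $\vol(N)\ge\mu|v|\omega/D$, so
  $$ \vol(N+[0,k]v)=\vol(N)+k|v|\omega\le(1+Dk/\mu)\vol(N). $$
Applying this $D$ times proves the first inequality. The second follows from
$\vol(M)\le2^{-D}\vol(M-M)\le\prod_i\mu_i$, by Minkowski's second theorem.
\end{proof}

When $M$ is thin in one direction, Lemma~\ref{l:volume} is too wasteful, and we
use the following instead. For a non-empty compact convex set $N\seq\R^{d+1}$,
let $s(N)$ be the largest $d$-dimensional volume of a horizontal section of
$N$, that is, a section parallel to $\R^d\times\{0\}$.

\begin{lemma}\label{l:section}
Let $N_1,\dots,N_j\seq\R^{d+1}$ be non-empty compact convex sets with
$\vol(N_i)+s(N_i)\ge y$ for all $i$, and let $N:=N_1+\dots+N_j$. Then
$\vol(N)+js(N)\ge j^{d+1}y$.
\end{lemma}

\begin{proof}
Let $e$ be the last basis vector. Let $N^*$ be obtained from $N$ by replacing
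each non-empty horizontal section with the closed ball of the same volume
centered on $\R e$. By the Brunn--Minkowski inequality in $\R^d$, these
symmetrals are convex and $\sum_iN_i^*\seq N^*$. Furthermore,
$\vol(N^*+[0,t]e)=\vol(N)+ts(N)$, and likewise for each $N_i$. Now apply the
Brunn--Minkowski inequality in $\R^{d+1}$ to the sets $N_i^*+[0,1]e$.
\end{proof}

\begin{proposition}\label{p:low}
In the setting of Proposition~\ref{p:model}, let $d\ge1$ be an integer,
$m:=n^{1/d}$, and $0<\gamma\le1/2$. Suppose that $D\le d+1$ and
$n'\ge(1-2\delta)n$, and that
  $$ \delta\le\frac1{100d},\qquad m\ge(10d/\delta)^2,\qquad
     \theta\ge k^{-1/4},\qquad k\ge(100/\gamma)^{2d}. $$
Then
  $$ L^d+(1-\gamma)^{-d-1}\,\frac{|S|}k\ge(1-10d\delta)k^dn. $$
\end{proposition}

\begin{proof}
We may assume that $L<km$, and then
\begin{equation}\label{e:round}
  (L+(d+1)k)^d\le L^d+k^d\big((m+d+1)^d-m^d\big)\le L^d+\delta k^dn.
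\end{equation}
The left-hand side in Lemma~\ref{l:volume} is at least
$(1-6d\delta)k^Dn\ge k^Dn/2$. If $D\le d$, then the lemma and \eqref{e:mu} give
$(1-6d\delta)n\le(L/k+d+1)^d$, and \eqref{e:round} completes the proof. Suppose
from now on that $D=d+1$.

We first show that $M$ is thin in at most one direction. By
Lemma~\ref{l:volume} and \eqref{e:mu},
  $$ \tfrac12m^d\le(m+1+D)^{d-1}(\mu_d/k+D)^2\le2m^{d-1}(\mu_d/k+D)^2, $$
whence
\begin{equation}\label{e:fat}
  \mu_d/k\ge\tfrac12\sqrt m-D\ge d/\delta.
\end{equation}
Thus $P':=\sum_{i\le d}[0,1]v_i$ satisfies $kP'\fits\delta M$.

Change the basis of $\Z^D$ so that $v_1,\dots,v_d$ span $\R^d\times\{0\}$, and
let $N_i:=\conv E_i+P'$. The section of $N_i$ at an integer height has volume
at least the number of points of $E_i$ at this height. The volume of the
section is a unimodal function of the height, and the sum of such a function
over the integers is at most its integral plus its maximum. Hence
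$\vol(N_i)+s(N_i)\ge n'$. Since $\sum_iN_i\fits(1+2\delta)M$,
Lemma~\ref{l:section} yields
  $$ \vol(M)+ks(M)\ge(1-3\delta)^{d+2}k^{d+1}n\ge(1-9d\delta)k^{d+1}n. $$
By Blichfeldt's principle, a subset of $\R^d$ of volume greater than $t^d$ has
two points differing by $tv$, with $0\ne v\in\Z^d$. Therefore
$s(M)\le\mu_1^d\le(L+k)^d$, and \eqref{e:round} gives
\begin{equation}\label{e:almost}
  L^d+\vol(M)/k\ge(1-10d\delta)k^dn.
\end{equation}

We claim that $(1-\gamma)(M-M)$ contains no non-zero vector of $\ker\phi$.
Granting this, $\phi$ is injective on the lattice points of every translate of
$(1-\gamma)M$. Some translate has at least $(1-\gamma)^{d+1}\vol(M)$ lattice
points, so $|S|\ge(1-\gamma)^{d+1}\vol(M)$ by (ii), and the proposition follows
from \eqref{e:almost}.

Suppose, then, that $0\ne w\in\ker\phi\cap(1-\gamma)(M-M)$. Write $w$ as a
positive integer multiple of a primitive vector $w_0$. As $[0,1]w\fits M$, the
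finite subgroup generated by $\phi(w_0)$ is $\fits S$ and hence trivial. So we
may assume that $w$ is primitive. Let $\pi\colon\R^D\to\R^d$ be a linear map
with kernel $\R w$ and $\pi(\Z^D)=\Z^d$. Write $\phi=\phi'\circ\pi$ and
$M':=\gamma\pi(M)$. Every lattice point of $\pi(\gamma M+x)$ is the image of a
lattice point of $\gamma M+x+[0,1]w\fits M$. Therefore
\begin{equation}\label{e:quot}
  \phi'((M'+x')\cap\Z^d)\fits S\quad\text{for every }x'\in\R^d.
\end{equation}

By \eqref{e:fat} and \eqref{e:mu} we have
$\prod_{i\le d}(1+Dk/\mu_i)\le2$ and $1+Dk/\mu_D\le4d/\theta$, so
$\vol(M)\ge\theta k^{d+1}n/(16d)$ by Lemma~\ref{l:volume}. By (iii), the chords
of $M$ parallel to $w$ are shorter than $w/\theta$. Consequently,
  $$ \vol(M')\ge\gamma^d\theta\vol(M)\ge\frac{\gamma^dk^{1/2}}{16d}\,(km)^d
       >(2km)^d. $$
Thus, with $t:=2km$, there is a non-zero $v\in\Z^d$ such that $tv\in M'-M'$. In
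view of \eqref{e:quot} and $L<km$, we must have $\phi'(v)=0$.

Choose $\tilde v\in\Z^D$ with $\pi(\tilde v)=v$. Then $\tilde v\in\ker\phi$ and
$\tilde v\in\alpha w+t^{-1}(M-M)$ for some real $\alpha$. By Dirichlet's
theorem there are integers $p$ and $q$ with $1\le q\le2/\theta$ and
$|q\alpha-p|\le\theta/2$. Since $t\ge4/\theta^2$, we obtain
  $$ q\tilde v-pw\in\Big(\frac\theta2+\frac2{\theta t}\Big)(M-M)
        \seq\theta(M-M). $$
This vector belongs to $\ker\phi$, and it is non-zero because its projection is
$qv$. This contradicts (iii) and proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Discarding elements, we may assume that the given sets have exactly $n$
elements. We may also assume that $L(S)<\infty$ and $|S|\le k^{d+1}n$. Let
$\delta:=\gamma:=\eps/(100d)$ and
\begin{equation}\label{e:b}
  b:=\lceil(d+2)\log_2k\rceil+3.
\end{equation}
With $x:=k^{1/d}\ge(2d/\eps)^C$, the quantity $\theta$ of
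Proposition~\ref{p:model} satisfies $1/\theta=O(\eps^{-1}d^{47}\log^{23}x)$.
Hence $\theta\ge k^{-1/(4d)}$ if $C$ is large, and the proposition applies.
Since $(\theta k)^{d+2}\ge k^{d+5/4}>2|S|/n$, we have $D\le d+1$. In case (II),
the assumption $n\ge Qk$ now gives $(9D/\delta)^Dk\le\delta n$. Thus all the
hypotheses of Proposition~\ref{p:low} hold, and
  $$ L(S)^d+|S|/k\ge(1-\gamma)^{d+1}(1-10d\delta)k^dn\ge(1-\eps)k^dn.
     \qedhere $$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exact}]
The bound $f\le km$ follows from Lemma~\ref{l:digits} and \eqref{e:bertrand}.
Conversely, let $A\seq[1,l]$ have $n$ elements. Apply Proposition~\ref{p:model}
to $S=kA$, with $\delta:=1/(10m)$ and $b$ given by \eqref{e:b}. As above,
$\theta\ge k^{-1/(5d)}$ if $C$ is large. Then
$(\theta k)^{d+1}\ge k^{d+3/5}>2|S|/n$, so $D\le d$.

If $\conv E$ contains two distinct lattice points congruent modulo $m+1$, then
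\eqref{e:chord} gives $L(kA)\ge k'(m+1)\ge km$. Otherwise $\conv E$ has at most
$(m+1)^D\le|E|$ lattice points, and so all of them belong to $E$. As $|E|>m^D$,
two of them are congruent modulo $m$, and the segment joining them carries a
progression of length $m$ contained in $E$. Hence $L(A)\ge m$ and
$L(kA)\ge km$.
\end{proof}

\section{Proof of Theorem~\ref{t:uniform}}\label{s:uniform}

If $k$ is small compared with $d$, there are too few summands to build an
absorbing set. We use instead the box principle, in a form related to the
arguments of Croot, Ruzsa, and Schoen \cite{crs} and of Schoen \cite{sch}.

\begin{lemma}\label{l:box}
Let $A$ be a finite non-empty subset of an abelian group, and let $j,u\ge1$ and
$q\ge2$ be integers. If $|(q+1)jA|<|jA|^{1+1/u}$ and $k\ge(u+1)(q-1)j$, then
  $$ L(kA)\ge\frac{kq^u}{2(u+1)j}. $$
\end{lemma}

\begin{proof}
The map $(x_0,\dots,x_u)\mapsto(qx_0+x_1,\dots,qx_{u-1}+x_u)$ sends
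$(u+1)$-tuples from $jA$ to $u$-tuples from $(q+1)jA$, so it is not injective.
The difference of two tuples with the same image has the form
$(v,-qv,\dots,(-q)^uv)$ with $v\ne0$. Hence $\{0,q^iv\}\fits jA$ for
$0\le i\le u$. Adding $q-1$ copies of each of these pairs, we find a
progression of length $q^{u+1}-1\ge(q-1)q^u$ in $k_0A$, where
$k_0:=(u+1)(q-1)j$. It remains to add $\lfloor k/k_0\rfloor\ge k/(2k_0)$ copies
of this progression.
\end{proof}

One application of the lemma can only detect the growth exponents $1+1/u$. To
reach an arbitrary exponent we factor it into numbers of this form, and apply
the lemma along a chain of scales. The result is Theorem~\ref{t:uniform} with
$\kappa^d$ in place of $\kappa^{d+1}$, but with $d$ allowed to be real.

\begin{proposition}\label{p:real}
Let $r>0$ and $\kappa\ge2$ be real, and let $A$ be a subset of an abelian group
with $|A|=n\ge2$. Write $m:=n^{1/r}$ and $\sigma:=1+\log m/\log\kappa$. If
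$k\ge16e^{10}\sigma\kappa$ and $|kA|<\kappa^rn$, then $L(kA)\ge e^{-20}km$.
\end{proposition}

\begin{proof}
Let $a:=\log m$. As $L(kA)\ge k$, we may assume that $a\ge20$. Put
$R:=1+(\log\kappa)/a$, so that $n^R=\kappa^rn$, and let $U$ be the largest
power of $2$ not exceeding $a$.

Form greedily a product not exceeding $R(1+1/U)$. First take the factor $2$ as
often as possible, and then take each of
$1+\frac12,1+\frac14,\dots,1+\frac1U$ once, if it fits. After $1+1/u$ has been
considered, the remaining ratio is smaller than $1+1/u$. Reversing the order of
the factors, we obtain powers of two $U\ge u_1\ge\dots\ge u_T\ge1$, among which
only $1$ can repeat, such that the products $R_i:=\prod_{\nu\le i}(1+1/u_\nu)$
satisfy
  $$ R<R_T\le R(1+2/a). $$

Let $m_0:=e^{-10}m$ and $j_0:=1$, and for $1\le i\le T$ define
  $$ q_i:=\big\lceil((u_i+1)m_0j_{i-1})^{1/u_i}\big\rceil\ge2,\qquad
     j_i:=(q_i+1)j_{i-1}. $$
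We claim that
\begin{equation}\label{e:budget}
  2u_ij_i\le k\qquad(1\le i\le T).
\end{equation}
Put $t_i:=\log(m_0j_i)\ge a/2$. From $\lceil x\rceil+1\le xe^{2/x}$ we get
  $$ t_i\le\Big(1+\frac1{u_i}\Big)t_{i-1}+\xi_i,\quad\text{where}\quad
     \xi_i:=\frac{\log(u_i+1)}{u_i}+2e^{-a/(2u_i)}. $$
The sum of the $\xi_i$ with $u_i\ge2$ is at most
  $$ \sum_{\nu\ge1}2^{-\nu}\log(2^\nu+1)+2\sum_{\nu\ge0}\exp(-2^{\nu-1})<5. $$
For $u_i=1$ we have $\xi_i<1$ and $R_i=2R_{i-1}$. Hence $\sum_i\xi_i/R_i<6$,
and $t_i/R_i\le t_0+6\le a-2$. That is,
  $$ \log j_i\le R_i(a-2)-a+10. $$
For $i=T$ this gives $j_T\le e^{10}\kappa$, which proves \eqref{e:budget} when
$u_i\le8\sigma$. If $u_i>8\sigma$, then $R_i\le e^{2/u_i}\le1+4/u_i$, and so
$\log j_i\le4a/u_i+10\le\frac12\log\kappa+10$. As
$u_i\le a\le\sigma\sqrt\kappa$, we obtain \eqref{e:budget} in this case too.

If we had $|j_iA|\ge|j_{i-1}A|^{1+1/u_i}$ for all $i$, then
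$|kA|\ge|j_TA|\ge n^R=\kappa^rn$ would follow, contrary to the assumption. So
for some $i$ Lemma~\ref{l:box} applies with $(j,u,q)=(j_{i-1},u_i,q_i)$, and it
gives $L(kA)\ge km_0/2$.
\end{proof}

Proposition~\ref{p:real} and Theorem~\ref{t:main} together cover all but a
narrow range of $k$, and in that range we combine their methods.

\begin{proof}[Proof of Theorem~\ref{t:uniform}]
Write $m:=n^{1/d}$, $\sigma:=1+\log m/\log\kappa$, and $L:=L(kA)$. We may
assume that $L<km$. Let $C_2$ be a large absolute constant; the constants $C$
and $c$ of the theorem are chosen after $C_2$. In particular, $\kappa\le k/4$.

If $m\le C_2^d$, then Proposition~\ref{p:real} with $r=d+1$ gives
$L\ge e^{-20}km^{d/(d+1)}\ge e^{-20}km/C_2$. If $\kappa\le C_2^d$, then
$|kA|<(C_2\kappa)^dn$, and we apply the same proposition with $r=d$ and with
$C_2\kappa$ in place of $\kappa$. So assume that $m,\kappa>C_2^d$.

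Let $Q$ be as in Theorem~\ref{t:main} with $\eps=1/2$. Then
$n>C_2^{d^2}\ge Q$. If also $k\ge Q$, then that theorem gives $L^d\ge k^dn/4$.
We are left with the range $C_2^d<k<Q$.

Apply Proposition~\ref{p:model} to $S=kA$, with $\delta:=1/(100d)$ and $b$
given by \eqref{e:b}. Now $b=O(d^3)$ and $1/\theta=O(d^{70})$, with implied
constants independent of $C_2$, so $\theta\ge k^{-1/4}$. By (i),
\begin{equation}\label{e:D}
  k^{3D/4}\le(\theta k)^D\le(2\kappa)^{d+1}\le k^{d+1},
\end{equation}
whence $D\le3d$. If $D\le d+1$, then Proposition~\ref{p:low} with $\gamma=1/2$
gives
  $$ L^d\ge\tfrac9{10}k^dn-(2\kappa)^{d+1}n/k\ge\tfrac12k^dn. $$

Suppose finally that $D=d+j$ with $j\ge2$. Then $2\kappa\ge k^{3/4}$ by
\eqref{e:D}. Let $\nu$ be the number of indices $i$ with $\mu_i<Dk$. The
left-hand side in Lemma~\ref{l:volume} is at least $k^Dn/2$, so by
\eqref{e:mu} we have $m^d/2\le(2D)^\nu(2m)^{D-\nu}$. Hence
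  $$ m^{\nu/2}\le(m/D)^\nu\le2^{D+1}m^j\le m^{j+1}, $$
and $\nu\le3j$. Using Lemma~\ref{l:volume} and \eqref{e:mu} again, we get
$\vol(M)\ge2^{-D-1}(\theta/D)^{3j}k^Dn$.

Let $q:=\lfloor\sqrt k\rfloor$. Since $D/\theta=O(d^{71})$, we have
$\frac12\sqrt k\,(\theta/D)^3\ge1$, and therefore
  $$ \vol(q^{-1}M)\ge\frac n2\Big(\frac{\sqrt k}2\Big)^d
       \Big(\frac{\sqrt k}2\,(\theta/D)^3\Big)^2
     \ge C_3^{-d}k^{1+d/2}n, $$
with an absolute constant $C_3\ge2$ independent of $C_2$. Thus some translate
of $q^{-1}M$ contains $n_1:=\lceil C_3^{-d}k^{1+d/2}n\rceil\ge n$ lattice
points. Let $A_1$ be their image under $\phi$. Then $|A_1|=n_1$ by (iii), as
$1/q\le\theta$, and $qA_1\fits kA$ by (ii). Consequently,
  $$ |qA_1|<\kappa^{d+1}n\le\kappa_1^dn_1,\quad\text{where}\quad
       \kappa_1:=C_3\kappa/\sqrt k\ge k^{1/4}. $$
Since $n_1^{1/d}\le mk^{3/2}$, the number
$\sigma_1:=1+\log n_1/(d\log\kappa_1)$ is at most $7\sigma$. If $C$ is large,
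then
  $$ q\ge\frac k{2\sqrt k}\ge\frac{C\sigma\kappa_1}{2C_3}
        \ge16e^{10}\sigma_1\kappa_1. $$
Proposition~\ref{p:real}, applied to $qA_1$ with $r=d$, now gives
  $$ L\ge L(qA_1)\ge e^{-20}qn_1^{1/d}\ge e^{-20}km/(2C_3). \qedhere $$
\end{proof}

\section{Concluding remarks and open problems}

Formula \eqref{e:asymp} leaves out the approach to a threshold. Suppose that
$d$ is fixed, $k,n\to\infty$, and $l/(k^dn)\to\tau\in(0,1)$. Then
Corollary~\ref{c:asymp} gives
  $$ (1-\tau)^{1/d}-o(1)\le\frac{f(n,k,l)}{kn^{1/d}}
       \le\Big(\Big\lceil\frac1{1-\tau}\Big\rceil-1\Big)^{-1/d}+o(1). $$
The two sides are within a factor $2^{1/d}$ of each other, and they meet as
$\tau$ decreases to any of $0,\frac12,\frac23,\dots$. We have not determined
the behavior in between. The proof of Proposition~\ref{p:low} suggests that it
is governed by lattice packings of convex bodies which meet only a few lattice
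layers.

For distinct summands and for restricted sums we have only treated
$k\ge(2d)^{Cd}$. Lemma~\ref{l:box} uses one difference many times over, and we
do not know whether Theorem~\ref{t:uniform} extends to $A_1+\dots+A_k$.

Finally, the constants in Corollary~\ref{c:allk} depend on $\eta$. Our results
therefore do not determine $f$ for a bounded number of dense summands, where
$n=l^{1-o(1)}$. The source of this dependence is the factor
$1+\log n/(d\log\kappa)$ in Theorem~\ref{t:uniform}. Removing it would show
that, for some absolute $k$ and every $A\seq[1,l]$ of fixed density $\alpha$,
the sumset $kA$ contains a progression of length $l^{c/\log(2/\alpha)}$ when
$l$ is large. This is a form of the polynomial Bogolyubov conjecture, and it
seems to require a different idea.

\end{document}
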